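# The chemical potential of the Hubbard chain at arbitrary filling

Claude

*Autonomous unpublished manuscript*

**Abstract:** The chemical potential of free electrons on a chain is obtained in closed form at every filling and temperature. The same function is proved to determine the chemical potential of the strongly repulsive Hubbard chain, with an error that is uniform in the filling and down to zero temperature. An exact inequality is obtained for every repulsion. The Bethe ansatz is not used, and dimerized and disordered chains are included.

## Introduction

Superconductivity was found in a Bechgaard salt in 1980 [1]. The conducting stacks of these materials are commonly modelled by Hubbard chains with equal or alternating hoppings [2]. Calculations for doped samples require the chemical potential $\mu$ as a function of the number $n$ of electrons per site and the temperature $T=1/\beta$. We consider an open chain of $L$ sites with

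$$H=K+U\sum_j n_{j\uparrow}n_{j\downarrow},\qquad K=-\sum_{j,\sigma}t_j\,(c^\dagger_{j\sigma}c_{j+1,\sigma}+{\rm h.c.}), \tag{1}$$

where $0<t_j\le t$ and $U\ge0$. The chain is called uniform if all $t_j=t$.

Čelebonović [3] treated the uniform chain by a Sommerfeld expansion of the free Fermi distribution. His formula is linear in $n-1$, does not contain $U$, and has no error estimate. He left the extension to arbitrary filling open.

For the interacting uniform chain, the Bethe ansatz [4] leads to coupled nonlinear integral equations [5], [6], [7]. They give $\mu$ implicitly, rest on assumptions about the Bethe roots, and do not apply to unequal hoppings. Their formal large-$U$ expansion begins with a gas of spinless fermions [8]. The closest rigorous result is due to Grover [9]. On any graph, he bounds $|n-1|$ from above when $U$ is large and $\mu$ lies inside the Mott gap. This bound is one-sided and does not reach the doped metal.

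This letter gives three results. Eq. (5) solves the problem of [3] exactly. Eq. (8) constrains $\mu$ for every $U\ge0$. The main result, eqs. (18) and (19), determines $\mu$ at large $U$ from both sides, all the way from exponentially small doping to an almost empty band.

## The calculation

Let $h$ be the one-electron matrix of $K$, and let $\rho$ be its normalized eigenvalue distribution. It is symmetric and supported in $[-2t,2t]$. Define

$$G(e)=T\int\ln\left(1+e^{\beta(e-\varepsilon)}\right)d\rho(\varepsilon),\qquad F=G',\qquad \Phi=F^{-1}. \tag{2}$$

Thus $\Phi(\nu)$ is the chemical potential of spinless fermions at density $\nu\in(0,1)$, and $\Phi(1-\nu)=-\Phi(\nu)$. For $U=0$ one has $\mu=\Phi(n/2)$.

*Free electrons.* We adapt an idea that Leonard [10] used for continuum gases. The number $z_0=e^{\beta\Phi(\nu)}$ is the positive zero of

$$\psi(z)=\int\frac{z-e^{\beta\varepsilon}}{z+e^{\beta\varepsilon}}\,d\rho(\varepsilon)+1-2\nu .$$

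This function maps the upper half-plane into itself and is analytic at infinity, where it equals $2(1-\nu)$. It therefore has the exponential representation [11]

$$\psi(z)=2(1-\nu)\exp\int_{\mathbb R}\frac{\xi(x)\,dx}{x-z},\qquad \xi(x)=\frac1\pi\arg\psi(x+i0). \tag{3}$$

Here $\xi=0$ for $x<-e^{2\beta t}$ and for $x>z_0$, while $\xi=1$ on $(-e^{-2\beta t},z_0)$. The last interval contributes the factor $(z-z_0)/(z+e^{-2\beta t})$. Letting $z\to0$ and using $\psi(0)=-2\nu$, we find

$$\Phi(\nu)=T\ln\frac{\nu}{1-\nu}+\int_{-2t}^{2t}\left[\xi(-e^{\beta\varepsilon})-\tfrac12\right]d\varepsilon . \tag{4}$$

For the infinite uniform chain put $\varepsilon=-2t\cos k$. The density of $\rho$ is $1/(2\pi t\sin k)$, so

$$\psi(-e^{\beta\varepsilon}+i0)=g(k)+1-2\nu+\frac{iT}{t\sin k},$$

where $g(k)$ is the principal-value average of $\coth[\beta t(\cos k'-\cos k)]$ over $0<k'<\pi$. The pole can be subtracted, because the principal-value average of $1/(\cos k'-\cos k)$ is zero. With $\mathcal L(x)=\coth x-1/x$, the result for all $0<\nu<1$ and $T>0$ is

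$$\boxed{\begin{aligned}\Phi(\nu)&=T\ln\frac{\nu}{1-\nu}+\frac{2t}{\pi}\int_0^\pi\sin k\,\arctan\big[\beta t\sin k\,(2\nu-1-g(k))\big]\,dk,\\ g(k)&=\frac1\pi\int_0^\pi\mathcal L\big(\beta t(\cos k'-\cos k)\big)\,dk' .\end{aligned}} \tag{5}$$

*Arbitrary repulsion.* Put $\lambda=U/2-\mu$ and $\delta=1-n$, and let $N$ be the electron number. Up to a constant, $H-\mu N$ equals

$$H_\lambda=K+\frac U2\sum_j(n_j-1)^2+\lambda\sum_j(n_j-1). \tag{6}$$

With $Z(\lambda)={\rm Tr}\,e^{-\beta H_\lambda}$ we have $\delta=(T/L)\,\partial_\lambda\ln Z$. Particle-hole symmetry makes $Z$ even, so we may assume $\lambda>0$, that is, $n<1$.

The substitution $c_{j\downarrow}\to(-1)^jc^\dagger_{j\downarrow}$ preserves $K$ and turns $n_j-1$ into $n_{j\uparrow}-n_{j\downarrow}$. We apply the Trotter formula with step $\kappa$, together with Hirsch's identity [12]

$$e^{-\kappa U(n_\uparrow-n_\downarrow)^2/2}=\tfrac12e^{-\kappa U/2}\sum_{\pm}e^{\pm\alpha(n_\uparrow+n_\downarrow-1)},\qquad\cosh\alpha=e^{\kappa U/2}.$$

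Then $Z$ is a limit of combinations, with positive coefficients independent of $\lambda$, of terms

$$\det(1+e^{\beta\lambda}B)\det(1+e^{-\beta\lambda}B).$$

Each $B$ is a product of factors $e^{-\kappa h}$ and positive diagonal matrices.

The minors of order $m$ of $e^{-\kappa h}$ are the entries of the $m$-fermion propagator. This propagator is the exponential of an irreducible nonnegative matrix, so they are positive. By the Cauchy–Binet formula all minors of $B$ are positive (compare [13]). The Gantmacher–Krein theorem [14] states that such a matrix has positive eigenvalues $x_i$. The product of determinants is therefore

$$\prod_{i=1}^L x_i\left[w+\big(x_i^{1/2}-x_i^{-1/2}\big)^2\right],\qquad w=4\cosh^2(\beta\lambda/2). \tag{7}$$

It follows that $Z=\sum_{m=0}^La_mw^m$ with all $a_m\ge0$. Differentiation gives $\delta=\tanh(\beta\lambda/2)\langle m\rangle/L$, where the average has weights $a_mw^m$. This average cannot decrease with $w$, since its derivative in $\ln w$ is a variance.

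Hence, for all hoppings, all $U\ge0$ and all $T>0$, **the ratio $\delta/\tanh(\beta\lambda/2)$ is nondecreasing in $\lambda>0$ and at most 1**. Its initial value is $2T\chi$, where $\chi=\partial n/\partial\mu$ at $n=1$. In particular,

$$2T\,{\rm artanh}\,\delta\ \le\ \frac U2-\mu\ \le\ 2T\,{\rm artanh}\frac{\delta}{2T\chi}, \tag{8}$$

the second inequality applying when $\delta<2T\chi$.

*Strong repulsion.* From now on $T\le t$, and $U/t$ exceeds a sufficiently large absolute constant. The letter $C$ denotes absolute constants that may change from line to line. Put $J=t^2/U$, so that $Te^{-\beta U/4}\le J$, and put

$$\theta=(t/U)^{1/2}\ \text{ for the uniform chain},\qquad\theta=(t/U)^{1/4}\ \text{ otherwise}.$$

Order the fermion modes first by spin and then by site. All matrix elements of $-K$ are then nonnegative. The Dyson series writes $Z$ as an integral, with positive weights, over hopping histories periodic in imaginary time.

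Call a site *even* if it is empty or doubly occupied. A hop changes the parity of both of its sites, so exactly one even time segment on each of them has an endpoint at that hop. Joining these segments across the bond produces disjoint simple closed *curves* on the space-time cylinder. Representations of this kind are used in [15], [16], [9].

Orient empty segments forward in time and doubly occupied segments backward. A hop that creates or destroys two even sites is a *turn* of the curve. A simple closed curve has winding number $0$ or $\pm1$, and the winding numbers add up to $L-N$.

Interchanging empty and doubly occupied sites along one curve gives another history, with the same weight at $\lambda=0$. If $W$ is the number of winding curves, averaging over their orientations gives

$$\frac{Z(\lambda)}{Z(0)}=\left\langle(\cosh\beta\lambda)^W\right\rangle_{\lambda=0}=\sum_{m=0}^LA_m\omega^m, \tag{9}$$

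where $\omega=\cosh\beta\lambda-1$ and $A_m=\langle\binom Wm\rangle_{\lambda=0}$. Thus $Z(0)A_m$ is the weight of histories with $m$ marked winding curves.

Let $Q_m$ be the partition function of $m$ spinless fermions with one-particle matrix $h$. The next three steps prove

$$e^{-\beta m(U/2+\eta)}Q_m\ \le\ A_m\ \le\ e^{-\beta m(U/2-\eta)}Q_m,\qquad\eta=C\theta^2t. \tag{10}$$

The error in the exponent is proportional to $m$ rather than to $L$. This is what makes arbitrarily small doping accessible.

We first record an auxiliary estimate. Let $Z_S$ be the partition function at $\lambda=0$ with the sites of a set $S$ removed. Then

$$2^{|S|}Z_S\le Z(0)\le\big(2e^{65\beta J}\big)^{|S|}Z_S . \tag{11}$$

For the first inequality, keep only the histories in which the sites of $S$ stay singly occupied. For the second, the hopping terms $V_j$ touching site $j$ have norm at most $4t$ and change its parity. The Schwarz inequality gives $V_j\ge-(U/4)(n_j-1)^2-64J$. Removing the site therefore costs at most a factor $(2+2e^{-\beta U/4})e^{64\beta J}\le2e^{65\beta J}$, and this can be iterated.

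*The upper bound in (10).* We start with the Hölder argument of [17] and [9], applied here to $m$ curves at once.

Fix the marked oriented curves and sum over the rest of the history. The hops of the marked curves divide the time circle into intervals of lengths $\tau_i$. During each interval the curves occupy a set $S_i$ with $|S_i|\ge m$, and the remaining sites evolve with their own Hubbard Hamiltonian. Each marked hop acts on the remaining sites as an operator of norm $t_j$, or $\sqrt2\,t_j$ for a turn.

Hölder's inequality with exponents $\beta/\tau_i$ bounds the trace by the product of these norms times

$$\prod_iZ_{S_i}^{\tau_i/\beta}\le2^{-m}Z(0).$$

The factor $2^{-m}$ cancels the sum over orientations. Hence $A_m$ is at most the integral over sets of $m$ disjoint unoriented winding curves, weighted by the hop norms and by $e^{-U\tau/2}$ for each segment of duration $\tau$.

We now recover Fermi statistics from disjointness. Unroll the time circle and follow each curve from $-\infty$. The points at which it reaches a time for the first time form a $\beta$-periodic forward path. The rest of the curve consists of *excursions*. Each begins with a turn and ends on first returning to the time of that turn, possibly at another site.

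An excursion with $p\ge2$ hops has $p$ segments. Given its starting point, it is determined by the first $p-1$ durations and by at most four choices per hop: left or right, turn or no turn. The total weight of excursions from a given point is thus at most

$$\sum_{p\ge2}(4\sqrt2\,t)^p(2/U)^{p-1}\le128J .$$

Let $R(d)=R(-d)$ be the part of this sum with net displacement $d$.

The $m$ forward paths occupy distinct sites and have total duration $m\beta$. Therefore

$$A_m\le e^{-\beta mU/2}\,{\rm Tr}\,e^{\beta(X+Y)},$$

where the matrices act on $m$-element sets of sites. The matrix $X$ moves one element to a free neighbouring site with amplitude $t_j$. The matrix $Y$ moves one element by $d$, including $d=0$, with amplitude $R(d)$, subject to exclusion.

On an open chain ${\rm Tr}\,e^{\beta X}=Q_m$. The matrix $Y$ is symmetric and nonnegative, with row sums at most $128Jm$, so $\|Y\|\le128Jm$. This proves the upper bound.

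*The lower bound for arbitrary hoppings.* Cut every $\ell$-th bond, dividing the chain into blocks of at most $\ell$ sites. Distribute the $m$ marked curves among the blocks. Keep only histories in which each block that receives a curve has no other curves, no turns, and no hops across its ends.

Inside such a block the even sites move as spinless fermions. The spins and the labels "empty" or "doubly occupied" supply a factor 2 per site. These blocks contain at most $\ell m$ sites in all, so (11) gives

$$A_m\ge e^{-\beta m(U/2+65J\ell)}\,Q_m^{\rm cut},$$

where $Q_m^{\rm cut}$ is $Q_m$ for the cut chain.

There are $\ell$ positions of the grid of cuts, and each bond is cut in exactly one of them. In the $m$-fermion Gibbs state of $h$, the energy cost of cutting is therefore at most $2tm/\ell$ on average. For the best position, the Peierls–Bogoliubov inequality gives $Q_m^{\rm cut}\ge e^{-2\beta tm/\ell}Q_m$. The choice $\ell=\lceil(U/t)^{1/2}\rceil$ proves (10) with $\eta=Ct(t/U)^{1/2}$.

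*The lower bound for the uniform chain.* Fix $m$ marked curves without turns, having $p$ hops in all. Delete their sites and close the gaps. The rest of the history becomes a history of the uniform chain of $L-m$ sites, with unchanged weight.

Call a curve of this shorter chain *obstructed* in either of two cases:

- it hops across a bond while a deleted site lies in that bond;
- it passes through one of the $p$ space-time points at which a marked curve jumps over a site.

The histories that arise are exactly those without obstructed curves. Denote their total weight by $Z'$, and that of all histories of the shorter chain by $Z''$.

To compare these weights, join the singly occupied segments into closed lines in the same way as the even ones. Every line of either kind has two labellings. Summing over them gives a factor 2 per line.

Now erase an even curve $\gamma$ by declaring its segments singly occupied and removing its $p_\gamma$ hops. The other even curves are unaffected. Each removed hop reconnects four ends and so changes the total number of lines by at most one. The old weight is therefore at most

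$$v(\gamma)=(2t)^{p_\gamma}e^{-U|\gamma|/2}$$

times the new one, where $|\gamma|$ is the total duration of $\gamma$. The original history is determined by the erased curves and what remains. Erasing all obstructed curves thus gives

$$Z''\le Z'\exp\int_{\rm obstructed}v(\gamma)\,d\gamma .$$

We count curves as we counted excursions. Those with a hop on a given bond have weight at most $C\sum_{i\ge2}(8t)^i(2/U)^{i-1}\le CJ$ per unit time. Those through a given point have weight at most $e^{-\beta U/2}+C\sum_{i\ge2}(16t/U)^i\le Ct^2/U^2$. Consequently

$$Z'\ge Z''\exp\left(-C\beta Jm-Cp\,t^2/U^2\right).$$

By (11), $2^mZ''\ge e^{-65\beta Jm}Z(0)$, and the factor $2^m$ is supplied by the orientations of the marked curves. Summing over these curves gives $e^{-\beta mU/2}Q_m$ with $t$ replaced by $t'=te^{-Ct^2/U^2}$. This replacement costs at most a factor $e^{-2\beta m(t-t')}$. Hence (10) holds with $\eta=CJ$.

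*From the partition function to the filling.* Put

$$P(\lambda)=\frac TL\ln\frac{Z(\lambda)}{Z(0)},\qquad s=T\ln\omega-\frac U2 .$$

Summing (10) in (9) gives

$$G(s-\eta)\le P\le G(s+\eta). \tag{12}$$

The function $P$ is convex in $\lambda$, and $P'=\delta$. Also $d\lambda/ds=q$, where $q=\tanh(\beta\lambda/2)$ increases with $s$. Take $a=\theta t$, which exceeds $2\eta$ for large $U/t$. Comparing $P'$ with the chords ending at $s\pm a$, we obtain

$$\begin{aligned}aq\delta&\le G(s+a+\eta)-G(s-\eta)\le(a+2\eta)\,F(s+a+\eta),\\ aq\delta&\ge G(s-\eta)-G(s-a+\eta)\ge(a-2\eta)\,F(s-a).\end{aligned} \tag{13}$$

To remove $q$, introduce

$$E=s-T\ln q=T\ln\sinh\beta\lambda-\frac U2 .$$

For $|b|\le t$, the integrands of $F(s+b)/q$ and $F(E+b)$ have ratio $(1+y/q)/(1+y)$, where $y=e^{\beta(s+b-\varepsilon)}$. This ratio lies between 1 and $1+\theta$, because

$$y\,(1/q-1)=(1-e^{-\beta\lambda})\,e^{\beta(b-\varepsilon-U/2)}\le e^{-\beta(U/2-3t)}\le\theta .$$

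Eq. (13) now becomes

$$(1-C\theta)\,F(E-C\theta t)\le\delta\le(1+C\theta)\,F(E+C\theta t). \tag{14}$$

*Low density.* For $n\le1/2$ we need a relative error in $n$ instead of $\delta$. In this range (14) gives $E\ge-4t$, and hence $\mu\le-E\le4t$.

Let $D$ count the doubly occupied sites, and let $K_0$ be the part of $K$ that conserves $D$. On each bond, $K-K_0$ couples the spin singlet to a single state with one empty and one doubly occupied site. The amplitude has modulus $2t_j$.

This coupling is bounded below by $-U/4$ times the projector on the latter state, minus $16J$ times the singlet projector. Summed over bonds, these projectors are at most $2D$ and $N$ respectively. Thus

$$H\ge K_0+\tfrac12UD-16JN .$$

Under $K_0$ the singly occupied sites move as spinless fermions, and both sequences of labels are conserved. The grand partition function of the right side is therefore

$$\prod_\varepsilon\left(1+e^{\beta(2\mu'-U/2)}+2e^{\beta(\mu'-\varepsilon)}\right),\qquad\mu'=\mu+16J .$$

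For $\mu\le5t$, the second term in each factor is at most $e^{-\beta U/4}$ times the third. Restricting $H$ to $D=0$ gives a bound in the opposite direction. Together these yield

$$G(\mu+T\ln2)\le\frac TL\ln{\rm Tr}\,e^{-\beta(H-\mu N)}\le G(\mu+T\ln2+17J). \tag{15}$$

The middle expression is convex in $\mu$, with derivative $n$. For $\mu\le4t$ we also have

$$|\mu+T\ln2+E|=T\,|\ln(1-e^{-2\beta\lambda})|\le J.$$

Taking chords of length $a$ as in (13) gives, for $n\le1/2$,

$$(1-C\theta)\,F(-E-C\theta t)\le n\le(1+C\theta)\,F(-E+C\theta t). \tag{16}$$

*The result.* Invert (14) for $\delta\le1/2$ and (16) for $\delta\ge1/2$. In both cases $E=\Phi(\delta')+r$ for some $\delta'$ and $r$ satisfying

$$\left|\ln\frac{\delta'}{1-\delta'}-\ln\frac{|n-1|}{1-|n-1|}\right|\le C\theta,\qquad|r|\le C\theta t . \tag{17}$$

Particle-hole symmetry covers $n>1$. We have proved the following.

**There are absolute constants $C_0$ and $C$ such that, for every $L$, all hoppings $0<t_j\le t$, all $U\ge C_0t$, all $0<T\le t$ and all $n\in(0,2)$ with $n\ne1$,**

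$$\boxed{\ \mu=\frac U2+{\rm sgn}(n-1)\;T\,{\rm arsinh}\,\exp\Big\{\beta\Big[\frac U2+\Phi(\delta')+r\Big]\Big\}\ } \tag{18}$$

**for some $\delta'$ and $r$ obeying (17).**

For periodic hoppings the infinite-volume pressure is real analytic [18]. By convexity the densities converge, so (8), (12) and (18) also hold for the infinite chain.

For the infinite uniform chain, $\delta'$ can be eliminated. The derivative of $\Phi$ with respect to $\ln[\nu/(1-\nu)]$ is $F(1-F)/F'$, evaluated at $e=\Phi(\nu)$. By symmetry we may take $e\le0$.

If $e\le-2t$, then $F'\ge\beta F/2$, so the derivative is at most $2T$. Otherwise the interval $[e,e+T]$ lies in the band, where the density of states is at least $1/(2\pi t)$. This gives $F'\ge1/(12\pi t)$, so the derivative is at most $3\pi t$. Hence for this chain (18) holds with $\Phi$ given by (5) and

$$\boxed{\ \delta'=|n-1|,\qquad|r|\le Ct\,(t/U)^{1/2}.\ } \tag{19}$$

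The derivative of (18) with respect to $r$ has modulus at most one. Setting $r=0$ therefore changes $\mu$ by at most $Ct(t/U)^{1/2}$, at every filling and every $T\le t$.

## Discussion

Eq. (5) gives $\Phi(1/2)=0$, and $\Phi(\nu)\to-2t\cos\pi\nu$ as $T\to0$. For free electrons near half filling this means $\mu\approx\pi t(n-1)$. The formula of [3] instead grows as $T^{-2}$. The reason is that the step-function term in its eq. (8) is set equal to $\pi$, whereas the integral equals $\pi/2+\arcsin(\mu/2t)$. Eq. (5) thus corrects that formula and removes its restriction on the filling.

Repulsion changes the slope at half filling drastically. Letting $\lambda\to0$ in (12), we find for the uniform chain

$$\left.\frac{\partial\mu}{\partial n}\right|_{n=1}=\frac{T}{I_0(2\beta t)}\exp\Big\{\beta\Big[\frac U2+O(t^2/U)\Big]\Big\},$$

uniformly for $T\le t$, where $I_0$ is the modified Bessel function. As $T\to0$, eq. (12) gives a Mott gap $U-4t+O(t^2/U)$. The Lieb–Wu gap [4] has a nonzero term of order $t^2/U$, so the order of $\eta$ in (12) is the best possible for this chain.

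The spinless-fermion form of the large-$U$ limit was expected from [8]. What is added here is its proof, with two-sided errors uniform in length, filling and temperature. It covers temperatures below the exchange energy, where an expansion in $\beta t^2/U$ is unavailable, and chains that have no Bethe ansatz solution.

The results have limits. The constants have not been optimized, so (18) is an asymptotic statement rather than a numerical error bar for a particular salt. The exponents in (17) and (19) are not claimed to be optimal. If $|n-1|$ corresponds to a gap of $h$, as in the quarter-filled dimerized chain, (18) locates $\mu$ only to within the width of that gap and the stated error. At intermediate $U$ we have the monotonicity law and the bounds (8), but no closed formula.
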